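\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CR}{\operatorname{\mathsf{cr}}}
\newcommand{\eps}{\varepsilon}

\title[The Crossing Number without the Structure Theorem]{The Crossing Number of Graphs with an Excluded Minor, without the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wood and Telle proved that graphs with bounded degree and an excluded minor have linear crossing number. Their proof, like its later refinement, rests on the Graph Minor Structure Theorem. We give an inductive proof that uses no surfaces, vortices or clique-sums. From graph minor theory it needs only the Grid Theorem and the Flat Wall Theorem, each applied once, to a wall of constant size.

The induction yields a stronger result, which Wood and Telle conjectured: the crossing number of a graph with an excluded minor is at most a constant times the sum of the squares of its degrees.
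\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The least number of crossings with which a graph\footnote{Graphs are finite and loopless. Parallel edges are allowed, and are counted in degrees. We write $|G|$ for the number of vertices of $G$, and $\Delta(G)$ for its maximum degree. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Its \emph{components} are its maximal connected subsets, and its \emph{neighbours} are the vertices outside it that are adjacent to it.} $G$ can be drawn in the plane is its \emph{crossing number} $\CR(G)$. This paper concerns upper bounds on $\CR(G)$ that are linear in $|G|$. Pach and T\'oth~\cite{PT} proved such a bound for graphs of bounded degree on a fixed orientable surface, and B\"or\"oczky, Pach and T\'oth~\cite{BPT} extended it to all surfaces. Wood and Telle~\cite{WT} generalised these results to every proper minor-closed family.

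\begin{theorem}[{\cite[Theorem~1.1]{WT}}]
\label{thm:WT}
Let $H$ be a graph and $\Delta$ an integer. For some constant $c=c(H,\Delta)$, all $H$-minor-free graphs $G$ with $\Delta(G)\leq\Delta$ satisfy $\CR(G)\leq c\,|G|$.
\end{theorem}

Their proof starts from the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS16}. It builds a planar decomposition of $G$ by treating surfaces, vortices, apex vertices and clique-sums in turn, and converts this into a drawing with $O(\Delta^2|G|)$ crossings. Dujmovi\'c, Kawarabayashi, Mohar and Wood~\cite{DKMW} improved the bound to $O(\Delta|G|)$ for simple graphs, again using the Structure Theorem. We know of no earlier proof that avoids it.

We avoid it by proving a stronger statement, which is better suited to induction.

\begin{theorem}
\label{thm:Main}
For each graph $H$ there is a constant $c=c(H)$ such that all $H$-minor-free graphs $G$ satisfy
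\begin{equation*}
\CR(G)\;\leq\;c\sum_{v\in V(G)}\deg(v)^2\enspace.
\end{equation*}
\end{theorem}

The sum is at most $\Delta(G)^2|G|$, so Theorem~\ref{thm:WT} follows. So does the bound of \cite{DKMW}, since simple $H$-minor-free graphs have $O(|G|)$ edges \cite{Mader}. Theorem~\ref{thm:Main} was conjectured in \cite[Section~7]{WT}. It was known for graphs on a fixed surface \cite{BPT,PT} and for $K_5$- and $K_{3,3}$-minor-free graphs \cite{DKMW}; to our knowledge the general case was open.

The only substantial results that we quote are the Grid Theorem and the Flat Wall Theorem. These are the opening steps in the proof of the Structure Theorem, and both have elementary proofs \cite{Arnon,DJGT,KTW}. We need no bounds in either. They supply one flat wall of constant size, and give no information about the rest of the graph. Planar decompositions play no part, and we do not reprove their existence for graphs of unbounded degree \cite[Theorem~7.2]{WT}.

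\subsection{Outline and Related Ideas}

Think of the sum of the squared degrees in a set of vertices as its area, and the number of edges leaving it as its perimeter. If the area exceeds twice the squared perimeter, then contracting the set destroys half of its area. We contract a \emph{minimal} such set. It then remains to draw sets in which every subset satisfies an isoperimetric inequality like that of the plane (Sections~\ref{sec:Tools} and \ref{sec:Tight}). Such a set has a vertex of large degree, or a sparse cut, or a planar part that carries a constant fraction of its area. Each outcome pays for one step of an induction (Section~\ref{sec:Proof}). To find the planar part, we cut the set into large pieces (Section~\ref{sec:Partitions}) and build a wall out of them (Section~\ref{sec:Walls}).

Several ingredients are borrowed. Drawing a graph by recursive separation goes back to the work of Leighton~\cite{Leighton}; used alone, it loses a logarithmic factor. Lemma~\ref{lem:Planar} uses the layering technique of Baker~\cite{Baker}. Splitting a set along sparse cuts is the well-linked decomposition of R\"acke~\cite{Racke}, which Chuzhoy~\cite{Chuzhoy} applied to crossing numbers. Shrinking a minimal large set with small boundary resembles the recursion of Kawarabayashi and Thorup~\cite{KT}. The sources of our separator lemmas are given in Section~\ref{sec:Partitions}.

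%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Manipulating Drawings}
\label{sec:Tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a set of vertices in a graph $G$. An edge \emph{leaves} $X$ if it has exactly one end in $X$. The \emph{perimeter} $d(X)$ is the number of such edges. Put
\begin{equation*}
\deg(X):=\sum_{v\in X}\deg(v)\qquad\text{and}\qquad\mu(X):=\sum_{v\in X}\deg(v)^2\enspace,
\end{equation*}
and call $\mu(X)$ the \emph{area} of $X$. Degrees are always taken in $G$, not in $G[X]$.

A \emph{drawing of $X$} is a drawing of $G[X]$ inside a disc, in which each edge leaving $X$ is also drawn, as a curve from its end in $X$ to its own point on the boundary. These points may occur in any order. Let $\CR(X)=\CR_G(X)$ be the least number of crossings in a drawing of $X$. Thus $\CR(V(G))=\CR(G)$, and $\CR(X)=0$ if $|X|\leq2$.

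\subsection*{Tool \#1. Substituting a Drawing:}

Let $G/X$ be obtained by identifying the vertices of $X$, deleting loops and \emph{keeping parallel edges}. The new vertex has degree $d(X)$, and the other degrees do not change. For $Y\supseteq X$, let $Y/X$ be the image of $Y$ in $G/X$.

\begin{lemma}
\label{lem:Substitute}
If $\emptyset\neq X\subseteq Y\subseteq V(G)$, then
\begin{equation*}
\CR_G(Y)\;\leq\;\CR_{G/X}(Y/X)+\CR_G(X)+d(X)^2\enspace.
\end{equation*}
\end{lemma}

\begin{proof}
In a drawing of $Y/X$, erase a small disc around the new vertex, and place a smaller disc with a drawing of $X$ inside it. Reconnect the $d(X)$ edges across the annulus so that any two cross at most once.
\end{proof}

If $Y$ is the disjoint union of $Y_1$ and $Y_2$, then two applications give
\begin{equation}
\label{eq:Two}
\CR(Y)\;\leq\;\CR(Y_1)+\CR(Y_2)+d(Y_1)^2+d(Y_2)^2\enspace.
\end{equation}

\subsection*{Tool \#2. Drawing a Planar Set:}

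Even when $G[X]$ is planar, the edges leaving $X$ need crossings to reach the boundary.

\begin{lemma}
\label{lem:Planar}
If $G[X]$ is planar, then $\CR(X)\leq8\,\big(\mu(X)+d(X)^2\big)$.
\end{lemma}

\begin{proof}
Let $r:=\sqrt{\mu(X)}$, which we may assume is positive. Choose a root in each component of $X$. Let $f(v)$ be the minimum of $\deg(V(P))$ over all paths $P$ in $G[X]$ from a root to $v$. Each edge $uv$ of $G[X]$ has $|f(u)-f(v)|\leq\deg(u)+\deg(v)$, so these differences sum to at most $r^2$. Divide the real line into half-open intervals of length $r$. By averaging over translations, we can arrange that at most $r$ edges $uv$ have $f(u)$ and $f(v)$ in different intervals. A \emph{slice} consists of the vertices of one component whose values lie in one interval.

Consider a slice. The vertices of its component in earlier intervals, if there are any, form a connected set. So the slice has a plane drawing in which all neighbours of that set lie on the outer face. If there are none, put the root on the outer face. For $v$ in the slice, the part within the slice of an optimal path to $v$ joins the outer face to $v$, and has total degree at most $2r$. A curve that follows this path reaches the outer face from $v$ with at most $2r$ crossings.

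Place the slices side by side in a disc. There remain $q\leq r+d(X)$ edges to draw, and they can be added with at most $4rq$ crossings with the slices. Subject to this, minimise the total number of crossings. Then no two added curves cross twice, since otherwise we could exchange their arcs between two crossings and delete any loops. Hence $\CR(X)\leq4rq+q^2\leq8r^2+4d(X)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tight Sets and the Crossing Number}
\label{sec:Tight}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It suffices to prove Theorem~\ref{thm:Main} for $H=K_t$. From now on $t$ is fixed and $G$ is $K_t$-minor-free. Constants may depend on $t$ but not on $G$.

A set $Y\subseteq V(G)$ is \emph{tight} if $\mu(X)\leq2\,d(X)^2$ for every $X\subseteq Y$. Subsets of tight sets are tight. The following theorem is proved in Section~\ref{sec:Proof}.

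\begin{theorem}
\label{thm:Tight}
There is a constant $c_0$ such that $\CR(Y)\leq c_0\,d(Y)^2$ for every tight set $Y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $c:=6c_0+10$ and use induction on $|G|$. We may assume that $G$ has an edge. Then $X=V(G)$ satisfies $\mu(X)>2\,d(X)^2$. Let $X$ be a minimal set that satisfies this inequality. A single vertex does not, so $|X|\geq2$. Area and perimeter both add over components, so $X$ is connected by minimality. Thus $G/X$ is a smaller $K_t$-minor-free graph. Its total area is
\begin{equation*}
\mu(V(G))-\mu(X)+d(X)^2\;\leq\;\mu(V(G))-\tfrac12\mu(X)\enspace.
\end{equation*}

Choose $v\in X$. Then $Y:=X\setminus\{v\}$ is tight, and $d(Y)^2\leq2d(X)^2+2\deg(v)^2\leq3\mu(X)$. By \eqref{eq:Two} and Theorem~\ref{thm:Tight}, $\CR(X)\leq(3c_0+4)\,\mu(X)$. Lemma~\ref{lem:Substitute} and induction now give
\begin{equation*}
\CR(G)\;\leq\;c\,\big(\mu(V(G))-\tfrac12\mu(X)\big)+(3c_0+5)\,\mu(X)\;=\;c\,\mu(V(G))\enspace.\qedhere
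\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separators and Partitions}
\label{sec:Partitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that the vertices of a set $X$ have nonnegative weights. A set $S\subseteq X$ is a \emph{separator} if each component of $X\setminus S$ has at most half the weight of $X$. The components can then be gathered into two nonadjacent \emph{sides}, each with at most two thirds of the weight\footnote{For one side, take components in decreasing order of weight until a third of the weight is reached or none remain.}.

The next lemma is the separator theorem of Alon, Seymour and Thomas~\cite{AST} with degrees as costs, and the proof is an adaptation of theirs. Up to the constant, it also follows from a theorem of Marx, Pilipczuk and W\c{e}grzycki~\cite[Theorem~1.2]{MPW}, whose approach uses the Structure Theorem. See \cite{JLS} for related edge separators.

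\begin{lemma}
\label{lem:Separator}
Every weighted set $X\subseteq V(G)$ has a separator $S$ with $\deg(S)\leq t^2\sqrt{\mu(X)}$.
\end{lemma}

\begin{proof}
Suppose not. Then $r:=\sqrt{\mu(X)}>0$. Call a subset of $X$ \emph{big} if it is connected and has more than half the weight. Write $N(K)$ for the set of neighbours of $K$ in $X$. Choose a minimal big set $K$ for which there are disjoint, connected, pairwise adjacent sets $B_1,\dots,B_k\subseteq X\setminus K$ with
\begin{equation*}
N(K)\subseteq B_1\cup\dots\cup B_k\qquad\text{and}\qquad\deg(N(K)\cap B_i)\leq tr\ \text{ for all }i\enspace.
\end{equation*}
The big component of $X$ is a candidate, with $k=0$. Let $A_i$ be the set of neighbours of $B_i$ in $K$, and discard $B_i$ if $A_i=\emptyset$. Since $k\leq t-1$, we have $\deg(N(K))\leq(t-1)tr$. So if $T\subseteq K$ and $\deg(T)\leq tr$, then $N(K)\cup T$ is not a separator, and $K\setminus T$ has a big component.

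No connected set $T\subseteq K$ with $\deg(T)\leq r$ meets every $A_i$. Otherwise we could put $B_{k+1}:=T$ and replace $K$ by the big component of $K\setminus T$. In particular $k\geq2$, since each vertex of $X$ has degree at most $r$.

For $x\in K$ and $1\leq j\leq k$, let $f_j(x)$ be the least total degree of a connected subset of $K$ that contains $x$ and meets $A_1,\dots,A_j$. Thus $f_k>r$. For $\theta\in(0,r)$, let
\begin{equation*}
T:=\{x\in K: f_j(x)-\deg(x)\leq\theta<f_j(x)\text{ for some }j\}\enspace.
\end{equation*}
The average of $\deg(T)$ over $\theta$ is at most $k\mu(X)/r$. Fix $\theta$ with $\deg(T)\leq tr$, and let $L$ be the big component of $K\setminus T$. Adjacent vertices $x,y\in K$ satisfy $f_j(y)-\deg(y)\leq f_j(x)$. So if $f_j\leq\theta$ somewhere on $L$, then $f_j\leq\theta$ throughout $L$. Also $f_1=\deg$ on $A_1$, and $f_{j+1}=f_j$ on $A_{j+1}$. If $L$ met every $A_i$, we would obtain $f_1\leq\theta,\dots,f_k\leq\theta$ on $L$ in turn, contrary to $f_k>r$. Hence $L$ misses some $A_i$.

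Let $B_i'$ be the component of $B_i\cup(K\setminus L)$ that contains $B_i$, and let $K':=K\setminus B_i'$. Then $K'$ consists of $L$ and some components of $K\setminus L$, so it is big. It misses $A_i$, so $K'\neq K$. A neighbour of $K'$ in $B_i'$ is a neighbour of $L$, and so lies in $T$. Replacing $K$ and $B_i$ by $K'$ and $B_i'$ contradicts the choice of $K$.
\end{proof}

We now iterate, balancing area and perimeter together as in \cite{BL,Frederickson}.

\begin{lemma}
\label{lem:Shatter}
For each $\eps>0$ there is a constant $c$ such that every $X\subseteq V(G)$ has a subset $S$ with $\deg(S)\leq c\sqrt{\mu(X)}$, for which every component of $X\setminus S$ has perimeter at most $\eps\big(d(X)+\sqrt{\mu(X)}\big)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Separator} to $X$ twice, weighting each vertex first by its area and then by its number of edges leaving $X$. Delete both separators and intersect their sides. We obtain four pairwise nonadjacent sets $X'$, each with
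\begin{equation*}
\mu(X')\leq\tfrac23\mu(X)\qquad\text{and}\qquad d(X')\leq\tfrac23d(X)+2t^2\sqrt{\mu(X)}\enspace.
\end{equation*}
Put $\rho:=d+25t^2\sqrt{\mu}$. Then $\rho(X')\leq0.9\,\rho(X)$. Repeat within each $X'$, for $j$ rounds in all, where $25t^2\cdot0.9^j\leq\eps$. The deleted vertices form the required set, with $c=4^jt^2$.
\end{proof}

As in \cite{WT}, the parts of a partition are its \emph{bags}. Its \emph{pattern} is the simple graph on the bags in which two bags are adjacent if an edge joins them. A partition is \emph{planar} if its pattern is planar. For a tight set we can ensure that bags of large area are spread throughout the pattern.

\begin{lemma}
\label{lem:Heavy}
For each $\eps>0$ there exists $\alpha\in(0,1)$ with the following property. Let $Y$ be a tight set with perimeter $b$, whose vertices have degree at most $\alpha b$. Then there is a set $S\subseteq Y$ with $\deg(S)\leq\eps b$, and a partition of $Y\setminus S$ into connected bags of perimeter at most $\eps b$, such that of any two adjacent bags, at least one has area at least $\alpha^2b^2$.
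\end{lemma}

\begin{proof}
The constants $c_1$ and $c_2$ below do not depend on $\alpha$. Since $\mu(Y)\leq2b^2$, Lemma~\ref{lem:Shatter} gives $S_1\subseteq Y$ with $\deg(S_1)\leq c_1b$ such that each component of $Y\setminus S_1$ has perimeter at most $\eps b$. These perimeters sum to at most $(c_1+1)b$. Let $F$ be the union of $S_1$ and the components $K$ with $\mu(K)<\alpha^2b^2$. Such a component also has $\mu(K)\leq2d(K)^2$, and hence $\mu(K)\leq2\alpha b\,d(K)$. Moreover $\mu(S_1)\leq\alpha b\deg(S_1)$. Therefore
\begin{equation*}
\mu(F)\leq3(c_1+1)\,\alpha b^2\qquad\text{and}\qquad d(F)\leq(c_1+1)\,b\enspace.
\end{equation*}
Since also $\mu(F)\leq2b^2$, Lemma~\ref{lem:Shatter} with parameter $\eps/(c_1+3)$ gives $S\subseteq F$ with $\deg(S)\leq c_2\sqrt{\mu(F)}$ such that each component of $F\setminus S$ has perimeter at most $\eps b$. If $\alpha$ is small enough, then $\deg(S)\leq\eps b$. Take as bags the components of $F\setminus S$ and the components of $Y\setminus F$. The former are pairwise nonadjacent, and the latter have area at least $\alpha^2b^2$.
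\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flat Walls}
\label{sec:Walls}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section shows that if the pattern has large tree-width, then one of the large bags is planar apart from pieces with few neighbours.

\begin{lemma}
\label{lem:Flat}
There is an integer $w\geq1$ with the following property. Partition some of the vertices of a $K_t$-minor-free graph $G$ into connected bags. Call some bags \emph{heavy}, including at least one of any two adjacent bags. If the pattern has tree-width at least $w$, then some heavy bag $Z$ has a planar partition into the singletons of a set $U$ and further sets $K_1,\dots,K_s$, such that for each $i$:
\begin{enumerate}
\item[(a)] $K_i$ has at most three neighbours in $Z$, all of which are in $U$, and
\item[(b)] $K_i$ is contained in a set $K_i'$ that has at most $w$ neighbours in $G$ and is disjoint from some heavy bag.
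\end{enumerate}
\end{lemma}

We first state the two theorems that we quote. An \emph{$n$-wall} is a subdivision of the hexagonal grid with $n$ rows and $n$ columns of \emph{bricks}\footnote{Take the square grid on $\{1,\dots,2n+2\}\times\{1,\dots,n+1\}$. Delete the edges $(x,y)(x,y+1)$ with $x+y$ odd, and then the two vertices of degree $1$. The bricks are the cycles that bound the inner faces. The $j$-th column is the union of the $j$-th bricks of the rows. Nonconsecutive rows are disjoint, as are nonconsecutive columns.}. Its outer cycle has a top, a bottom, a left and a right side. A \emph{band} is the union of two consecutive rows, or of two consecutive columns, neither of which is the first or the last.

\begin{theorem}[Grid Theorem \cite{RS5}; see also \cite{DJGT}]
\label{thm:Grid}
For each $n$, every graph of sufficiently large tree-width contains an $n$-wall.
\end{theorem}

A \emph{rendition} of a graph in a closed disc places some of the vertices, called \emph{nodes}, at distinct points. It divides the edges and the remaining vertices among subgraphs called \emph{flaps}, which share only nodes. Each flap is assigned its own closed subdisc, called a \emph{cell}. The nodes in a cell are exactly the nodes of its flap; there are at most three of them, and they lie on the boundary of the cell. Distinct cells meet only in nodes.

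Join every two nodes of each cell by a curve in that cell. This gives a plane graph, and disjoint paths between nodes yield disjoint paths in it with the same ends. So a graph with a rendition has no \emph{cross}, that is, no two disjoint paths whose ends are nodes that alternate around the boundary of the disc.

The next theorem is due to Robertson and Seymour~\cite{RS13}. We use the version of Kawarabayashi, Thomas and Wollan~\cite[Theorem~5.2]{KTW}, with the weaker definition of flatness from Arnon's correction~\cite{Arnon}\footnote{There $(P,Q)$ is a separation of $G-A$ with $\Omega\subseteq P\cap Q\subseteq V(D)$, which gives (1). The set $\Omega$ meets the interior of every \emph{peg interval}, that is, every subpath of $D$ between consecutive vertices of degree $3$ that had an internal vertex before subdivision. Each band contains a peg interval at both ends, which gives (2).}.

\begin{theorem}[Flat Wall Theorem]
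\label{thm:FlatWall}
For all $t$ and $n$ there are integers $a=a(t)$ and $m=m(t,n)$ such that the following holds. Let $W$ be an $m$-wall in a $K_t$-minor-free graph $G$. Then there is a set $A$ of at most $a$ vertices, a wall $W'\subseteq W$ with at least $n$ rows and with outer cycle $D$, and sets $\Omega\subseteq V(D)$ and $Q$ with $V(W')\subseteq Q\subseteq V(G)\setminus A$, such that:
\begin{enumerate}
\item every neighbour of $Q\setminus V(D)$ is in $Q\cup A$,
\item every band of $W'$ meets $\Omega$ on both of the sides of $D$ that it joins, and
\item $G[Q]$ has a rendition in which the vertices of $\Omega$ are nodes, placed on the boundary of the disc in their order on $D$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:Flat}]
Call a brick \emph{central} if it is not in the first or last nine rows or columns. Choose $n$ so that an $n$-wall has $a+1$ disjoint central bricks and $a+4$ disjoint bands. By Theorem~\ref{thm:Grid}, we can choose $w\geq a+3$ so that the pattern contains an $m$-wall $W_0$, where $m=m(t,n)$.

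For each edge of $W_0$, choose an edge of $G$ between the two bags. In each bag of $W_0$, connect the ends of the chosen edges by a minimal tree. Since $W_0$ has maximum degree $3$, the result is an $m$-wall $W$ in $G$. Every cycle of $W$ meets two adjacent bags, and hence a heavy bag. No bag meets two disjoint cycles of $W$, since cycles of $W_0$ with a common vertex have a common edge.

Apply Theorem~\ref{thm:FlatWall} to $W$. At least $a+1$ heavy bags meet central bricks of $W'$. Let $Z$ be one that avoids $A$. Then $Z$ misses the first and last eight rows and columns of $W'$, and so misses $D$. Since $Z$ is connected, (1) implies that $Z\subseteq Q$. Let $U_0$ be the set of nodes, and let $U:=Z\cap U_0$. Divide $Z\setminus U$ according to flaps into nonempty sets $K_1,\dots,K_s$. Then (a) holds. Placing each $K_i$ in the middle of its cell shows that this partition of $Z$ is planar.

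We claim that no component $L$ of $Q\setminus U_0$ meets both $Z$ and $D$. Suppose that $L$ meets $Z$ and the top side; the other sides are treated in the same way. By (2), rows $3,4$ contain a path from a vertex of $\Omega$ on the left to one on the right, and so do rows $6,7$. These paths are disjoint. Each of them that meets $L$ contains two of the at most three neighbours of $L$ in $Q$. So one of them, $R$, misses $L$. The union of row $1$, $L$, $Z$ and the rows from $9$ onwards is connected and misses $R$. By (2), it contains vertices of $\Omega$ on the top and on the bottom. This gives a cross in $G[Q]$, and the contradiction proves the claim.

Let $K_i'$ be the union of the components of $Q\setminus U_0$ that meet $K_i$. It lies in one flap and misses $D$. By (1), it has at most $a+3$ neighbours in $G$. For each of $a+4$ disjoint bands of $W'$, take the union of the bags that meet it. These unions are disjoint and connected, and each contains a node and a heavy bag. One of them contains no neighbour of $K_i'$. Since $K_i'$ contains no node, that union is disjoint from $K_i'$. This proves (b).
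\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drawing a Tight Set}
\label{sec:Proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:Tight}]
Take $w$ from Lemma~\ref{lem:Flat}, and take $\alpha$ from Lemma~\ref{lem:Heavy} with $\eps:=\frac{1}{20(w+1)}$. Let $\delta:=\frac{\alpha^2}{60w}$ and $C:=200/\delta^3$. We prove by induction on $|Y|$ that every tight set $Y$ satisfies
\begin{equation}
\label{eq:Induction}
\CR(Y)\;\leq\;d(Y)^2/\delta+C\mu(Y)\enspace.
\end{equation}
Let $b:=d(Y)$. Since $\mu(Y)\leq2b^2$, the theorem then follows with $c_0=1/\delta+2C$. If $b=0$ then $\mu(Y)=0$ and there is no edge to draw. Assume that $b>0$.

\medskip
\textbf{Case (a).} Some $v\in Y$ has degree at least $\delta b$: We have $\deg(v)^2\leq2b^2$, and hence $d(Y\setminus\{v\})^2\leq6b^2$. By \eqref{eq:Two} and induction,
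\begin{equation*}
\CR(Y)\;\leq\;8b^2+6b^2/\delta+C\big(\mu(Y)-\delta^2b^2\big)\;\leq\;C\mu(Y)\enspace.
\end{equation*}

\textbf{Case (b).} $Y$ is the disjoint union of sets $Y_1$ and $Y_2$ with $d(Y_1)^2+d(Y_2)^2\leq(1-\delta)b^2$: Both are proper subsets of $Y$. By \eqref{eq:Two} and induction,
\begin{equation*}
\CR(Y)\;\leq\;(1+1/\delta)(1-\delta)\,b^2+C\mu(Y)\;\leq\;b^2/\delta+C\mu(Y)\enspace.
\end{equation*}

\textbf{Case (c).} Neither (a) nor (b) applies: If $X\subseteq Y$ is joined to $Y\setminus X$ by $e$ edges, then
\begin{equation}
\label{eq:Linked}
\min\{d(X),\,d(Y\setminus X)\}\;\leq\;5e+\delta b\enspace.
\end{equation}
To see this, write the two perimeters as $b_1+e$ and $b_2+e$, where $b_1\leq b_2$ and $b_1+b_2=b$. The inequality is clear if $e\geq b$. Otherwise, since (b) fails,
\begin{equation*}
(1-\delta)\,b^2\;<\;b^2-2b_1b_2+2eb+2e^2\;\leq\;b^2-b_1b+4eb\enspace,
\end{equation*}
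so $b_1<4e+\delta b$, as required.

Since (a) fails, Lemma~\ref{lem:Heavy} applies. It gives a set $S$ and a partition of $Y\setminus S$. Call a bag heavy if its area is at least $\alpha^2b^2$.

\medskip
\emph{The pattern has tree-width at least $w$.} Suppose not. Weight each bag by its number of edges leaving $Y$. Like every weighted graph of tree-width less than $w$, the pattern has a separator with at most $w$ vertices. Let $T$ be the union of $S$ and these bags, so that $d(T)\leq(w+1)\eps b=\frac{b}{20}$. Let $X$ be the union of the bags on one side. At most $\frac{b}{20}$ edges join $X$ to $Y\setminus X$. Each of these two sets is incident to at least $\frac b3-\frac b{20}$ edges leaving $Y$. This exceeds $\frac{b}{4}+\delta b$, contrary to \eqref{eq:Linked}.

We can therefore apply Lemma~\ref{lem:Flat} to $G[Y]$. It gives a heavy bag $Z$ and sets $U$, $K_i$ and $K_i'$.

\medskip
\emph{The set $U$ has area at least $\delta b^2$.} Since (a) fails, at most $w\delta b$ edges join $K_i'$ to $Y\setminus K_i'$. By \eqref{eq:Linked}, one of these two sets has perimeter at most $6w\delta b=\alpha^2b/10$. But $Y\setminus K_i'$ contains a heavy bag, so by tightness its perimeter is at least $\alpha b/\sqrt2$. Hence $d(K_i')\leq\alpha^2b/10$.

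Write $d(K_i)=e_i+x_i$, where $e_i$ edges go to $U$ and $x_i$ edges leave $Z$. Each $K_i$ has at most three neighbours in $U$. By the Cauchy--Schwarz inequality, and since $d(Z)\leq b$,
\begin{equation}
\label{eq:Sums}
\sum_ie_i^2\leq3\mu(U)\qquad\text{and}\qquad\sum_ix_i\leq b\enspace.
\end{equation}
By tightness, $\mu(K_i)$ is at most both $2d(K_i)^2$ and $2d(K_i')^2$. If $x_i\leq e_i$, then $\mu(K_i)\leq8e_i^2$. Otherwise $\mu(K_i)\leq2\,d(K_i')\,d(K_i)\leq\frac25\alpha^2b\,x_i$. Thus
\begin{equation*}
\alpha^2b^2\;\leq\;\mu(Z)\;=\;\mu(U)+\sum_i\mu(K_i)\;\leq\;25\,\mu(U)+\tfrac25\alpha^2b^2\enspace,
\end{equation*}
which implies that $\mu(U)\geq\delta b^2$.

\medskip
\emph{The drawing.} By \eqref{eq:Sums}, $\sum_id(K_i)^2\leq6\mu(U)+2b^2\leq14b^2$. Identify each $K_i$ to a vertex. This turns $Z$ into a set that induces a planar graph, with area at most $16b^2$ and perimeter at most $b$. By Lemmas~\ref{lem:Planar} and \ref{lem:Substitute},
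\begin{equation*}
\CR(Z)\;\leq\;8\cdot17\,b^2+14\,b^2+\sum_i\CR(K_i)\enspace.
\end{equation*}
Since $d(Y\setminus Z)\leq2b$, it follows from \eqref{eq:Two} that
\begin{equation*}
\CR(Y)\;\leq\;155\,b^2+\CR(Y\setminus Z)+\sum_i\CR(K_i)\enspace.
\end{equation*}
The sets $Y\setminus Z,K_1,\dots,K_s$ partition $Y\setminus U$, and their squared perimeters sum to at most $18b^2$. Applying the induction hypothesis to each of them,
\begin{equation*}
\CR(Y)\;\leq\;155\,b^2+18\,b^2/\delta+C\big(\mu(Y)-\delta b^2\big)\;\leq\;C\mu(Y)\enspace.
\end{equation*}
This proves \eqref{eq:Induction}, and completes the proofs of Theorems~\ref{thm:Tight}, \ref{thm:Main} and \ref{thm:WT}.
\end{proof}

\end{document}
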